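# Escape to infinity and hidden attractors of the Rabinovich-Fabrikant system

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines analytically the dynamics behind the "virtual" saddles and "tornado"-like cycles observed in the Rabinovich-Fabrikant system. For all positive parameters, the solutions that escape at the maximal rate are classified. They include all unbounded solutions when $b>3a/4$, and almost all solutions when $b<a$. Their behavior changes at $b=a/2$, from convergence to a straight line to a growing double vortex. It is also proved that every solution off the invariant axis escapes if and only if $4ab>3a^2+4$. In an explicit parameter region, the verification that an attractor is hidden is reduced to a single trajectory.

## 1. Introduction

The Rabinovich-Fabrikant (RF) system [1] is a three-mode model of wave self-modulation in a medium with gain and loss. Writing $(x,y,z)$ for $(x_1,x_2,x_3)$, it reads

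$$
\dot x=y(z-1+x^2)+ax,\qquad \dot y=x(3z+1-x^2)+ay,\qquad \dot z=-2z(b+xy),\tag{1}
$$

with $a,b>0$. Solutions are considered in the physical half-space $\Omega=\{z\ge0\}$. The plane $z=0$ and the $z$-axis are invariant, the map $(x,y,z)\mapsto(-x,-y,z)$ is a symmetry, and the divergence is $2(a-b)$.

Besides the origin $X_0^*$, each positive root $k$ of

$$
ak^2-4k+4b-3a=0\tag{2}
$$

gives a symmetric pair of equilibria,

$$
x^2=\frac bk,\qquad y=-kx,\qquad z=1-\frac{b-a}{k}=\frac{a(k^2+1)}{4k}.\tag{3}
$$

The larger root, $k=(2+R)/a$ with $R=\sqrt{3a^2-4ab+4}$, gives $X_{3,4}^*$. The smaller root, when positive, gives $X_{1,2}^*$.

Danca, Kuznetsov and Chen [2], continuing [3], reported three phenomena in simulations, mostly with $a=0.1$:

- repelling "virtual" saddles far out in the $y$-direction, which they regarded as unbounded self-excited attractors;
- stable "double-vortex tornado" cycles at $b=0.05$, whose shape depends on the step size;
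- chaotic attractors at $b=0.2715$ and $b=0.2876$, which appear to be hidden.

Later numerical studies examined hidden transient chaos [4], attraction basins [5] and the dependence on parameters [6]. Hopf bifurcation conditions were recently computed symbolically in [7]. Escape to infinity was proved in [3] within the plane $z=0$. For $z>0$, the published evidence appears to be only numerical.

This paper replaces the first two observations by theorems covering all $a,b>0$, and corrects them in part. For the third, it gives a sharp existence threshold for bounded dynamics and proves part of the hiddenness test. No numerical integration is used.

Section 2 treats the unbounded dynamics, Section 3 treats hidden attractors, and a conclusion follows.

## 2. Unbounded dynamics of the RF system

Put $\sigma=a+b$, $r=\sqrt{x^2+y^2}$, and

$$
E=r^2+4z,\qquad H=x^2z+\tfrac12(z-1)^2-\tfrac12 .
$$

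These are the known first integrals of the conservative case $a=b=0$. Along (1),

$$
\dot E=2ar^2-8bz=2aE-8\sigma z,\tag{4}
$$

$$
\dot H=2(a-b)x^2z-2bz(z-1)=2(a-b)H-\sigma z^2+2az.\tag{5}
$$

By (4), solutions in $\Omega$ exist for all $t\ge0$, and $e^{-2at}E$ is nonincreasing. Define the *escape set*

$$
U=\Big\{\text{initial points in }\Omega:\ \lim_{t\to\infty}e^{-2at}E(t)>0\Big\}.
$$

Below, $c$ and $c'$ denote positive constants that may change from line to line.

### 2.1. The escape set

**Theorem 1.** *Let $a,b>0$.*

1. *The set $U$ is open in $\Omega$. It contains every point of $\Omega$ that is close enough to $X_0^*$ and not on the $z$-axis.*
2. *If $b>3a/4$, there is $M=M(a,b)$ such that $\limsup_{t\to\infty}E\le M$ for every solution outside $U$. If $b>a$, one may take*
$$M=\frac{4\sigma}{a}\Big(1+\frac{b}{\sqrt{b^2-a^2}}\Big).$$
3. *If $b<a$, then $\Omega\setminus U$ has zero volume.*
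4. *If $b<3a/4$, some solution satisfies $t^{-1}\ln E\to(6a-8b)/7\in(0,2a)$. Thus the constant $3/4$ in part 2 cannot be lowered.*

The proof uses three lemmas. Set

$$
X=x/\sqrt E,\qquad Y=y/\sqrt E,\qquad Z=z/E,\qquad g=H/E^2 .
$$

The point $(X,Y,Z)$ lies on the compact surface $\Sigma=\{X^2+Y^2+4Z=1,\ Z\ge0\}$.

**Lemma 2.** *Let $\delta=a^2/(512\sigma^2)$. The region $\mathcal T=\{E>128\sigma/a,\ g<\delta\}\subset\Omega$ is forward invariant and contained in $U$. In it, $\dot E\ge aE$, and $g$ and $Z$ tend to zero exponentially.*

*Proof.* From (4) and (5),

$$
\dot g=-\sigma(Z-8g)^2-2\sigma g(1-32g)+2aZ/E.\tag{6}
$$

Since $z\le1+\sqrt{1+2H}$, one has $Z\le2/E+\sqrt{2\max(g,0)}$. On the closure of $\mathcal T$ this gives $Z\le a/(8\sigma)$, and hence $\dot E\ge aE$. On the boundary $g=\delta$, equation (6) gives $\dot g\le-\frac{15}{8}\sigma\delta+a\delta<0$. So $\mathcal T$ is forward invariant.

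In $\mathcal T$, one has $\dot g\le-\sigma g+a/(2E)$ whenever $g\ge0$, and always $g\ge-1/(2E^2)$. Hence $g$, and then $Z$, decay exponentially. As $(\ln E)^{\cdot}=2a-8\sigma Z$, the solution lies in $U$. ∎

**Lemma 3.** *For every $\kappa>(6a-8b)/7$ there are constants $E_1,c_1>0$ with the following property. If a solution stays in $\{E\ge E_1\}\setminus\mathcal T$ during $[t_1,t_2]$, then*

$$
\ln E(t_2)\le\ln E(t_1)+c_1+\kappa(t_2-t_1).
$$

*Proof.* The normalized variables satisfy

$$
\begin{aligned}
\dot X&=EY(Z+X^2)-Y+4\sigma ZX,\\
\dot Y&=EX(3Z-X^2)+X+4\sigma ZY,\\
\dot Z&=-2EXYZ-2\sigma Z(1-4Z).
\end{aligned}\tag{7}
$$

Also $g=g_0-Z/E$, where $g_0=X^2Z+Z^2/2$. Let $S=XYZ$ and $P=X^2Z(1-7Z)-Y^2Z^2$. Using the equation of $\Sigma$ in (6) and (7) gives

$$
\dot g=-\sigma(2P+4Y^2Z^2)+O(E^{-1}),\qquad \dot S/E=-P+O(E^{-1}).
$$

The function $L=g-\sigma(\frac{13}{7}+Z)S/E$ is bounded for $E\ge1$, and

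$$
\dot L=-\sigma D+O(E^{-1}),\qquad D=\tfrac17X^2Z(1-7Z)^2+\big(\tfrac{27}{7}+Z-2X^2\big)Y^2Z^2\ge0 .
$$

On the compact set $\Sigma\cap\{g_0\ge\delta\}$, the zeros of $D$ have $Z=1/7$ or $Z=1/4$. At these zeros, $2a-8\sigma Z<\kappa$. By compactness, there is $\Lambda>0$ such that $2a-8\sigma Z-\Lambda\sigma D<\kappa$ on the whole set.

Points outside $\mathcal T$ with large $E$ have $g_0\ge\delta$. Therefore $(\ln E+\Lambda L)^{\cdot}\le\kappa$ at such points, and integration proves the lemma. ∎

The next lemma is a standard fact about irregular singular points (cf. [8]).

**Lemma 4.** *Let $F(w,\varepsilon)\in\mathbb R^2$ be analytic near $(0,0)\in\mathbb R^2\times\mathbb R$, with $F(0,0)=0$. Suppose that $A=D_wF(0,0)$ has nonzero purely imaginary eigenvalues. Then $dw/ds=F(w,1/s)$ has a solution $w=w_1/s+O(s^{-2})$ as $s\to\infty$, where $Aw_1=-F_\varepsilon(0,0)$.*

*Proof.* Since $A$ is invertible, coefficients $w_j$ can be chosen successively so that $p_n=\sum_{j=1}^nw_js^{-j}$ solves the equation up to $O(s^{-n-1})$.

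The remainder $\rho=w-p_n$ must satisfy $d\rho/ds=A\rho+G(\rho,s)$, where $G(0,s)=O(s^{-n-1})$. For $|\rho|\le1/s$ and $s\ge s_0(n)$, the Lipschitz constant of $G$ in $\rho$ is at most $c/s$, with $c$ independent of $n$.

Use a norm in which $e^{As}$ is an isometry. The operator

$$
\rho\mapsto-\int_s^\infty e^{A(s-\tau)}G(\rho(\tau),\tau)\,d\tau
$$

has Lipschitz constant at most $c/n$ in the norm $\sup_{s\ge s_0}s^n|\rho(s)|$. For $n>\max(2c,1)$ and large $s_0$, it is a contraction of a suitable ball into itself. ∎

*Proof of Theorem 1.* Lemma 3 with an admissible $\kappa\in(0,2a)$ shows that a solution which never enters $\mathcal T$ is not in $U$. Thus $U$ consists exactly of the solutions that enter $\mathcal T$, and it is open.

By (4), $U$ contains the circle $z=0$, $r^2=b$. It therefore contains a cylinder $r^2=b$, $0\le z\le z_0$, with $0<z_0\le a/4$. For $0<r^2\le b$ and $0\le z\le z_0$,

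$$
\dot z\le0,\qquad \dot r/r=a+4xyz/r^2\ge a/2 .
$$

All these points reach the cylinder, which proves part 1.

For $b>3a/4$, take $\kappa<0$. A solution outside $U$ must reach $\{E\le E_1\}$, and afterwards $E\le E_1e^{c_1}$.

For $b>a$, equation (5) gives $\dot H\le-2(b-a)H+a^2/\sigma$. Hence $\limsup z\le1+b/\sqrt{b^2-a^2}$. Outside $U$, equation (4) gives $E(t)=8\sigma\int_t^\infty e^{-2a(\tau-t)}z\,d\tau$, and part 2 follows.

For $b<a$, choose $\max\{0,(6a-8b)/7\}<\kappa<a-b$. Let $B$ be a compact subset of $\Omega\setminus U$. Its image at time $t$ has volume $e^{2(a-b)t}\operatorname{vol}B$. This image lies in $\Omega\cap\{E\le ce^{\kappa t}\}$, whose volume is $\pi c^2e^{2\kappa t}/8$. So $\operatorname{vol}B=0$, proving part 3.

For $b<3a/4$, one has $\dot E>0$ near $(X,Y,Z)=(\sqrt{3/7},0,1/7)$. Use $E$ as the independent variable in (7), and eliminate $Z$. The resulting system has the form of Lemma 4, with

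$$
A=\frac{7}{6a-8b}\begin{pmatrix}0&4/7\\-3/2&0\end{pmatrix}.
$$

It has a solution with $Z\to1/7$ as $E\to\infty$, proving part 4. ∎

### 2.2. Straight lines and double vortices

Let $U_\pm$ be the sets of initial points for which $x\to0$, $z\to1$ and $y\to\pm\infty$. These solutions enter $\mathcal T$, so $U_\pm\subset U$.

Let $\mathcal N\subset U$ consist of the solutions for which $z(t)\le j\exp(-e^{at}/j)$ for some integer $j\ge1$ and all $t\ge0$. This set has zero volume. Indeed, for fixed $j$ and bounded initial data, the volume at time $t$ decays faster than any exponential, whereas the flow multiplies volumes by $e^{2(a-b)t}$.

Position relative to the line $x=0$, $z=1$ is described by the complex coordinate

$$
w=x-i(z-1)/\sqrt2 .
$$

**Theorem 5.** *For all $a,b>0$ there are symmetric trajectories $\Gamma_\pm\subset U_\pm$ on which $x=-b/y+O(y^{-2})$ and $z=1+O(y^{-2})$. Moreover:*

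1. *If $b>a/2$, then $U=U_+\cup U_-\cup\mathcal N$, and $U_\pm$ are open. For any trajectory in $U_+$ other than $\Gamma_+$, the difference $u(y)=w(y)-w_{\Gamma_+}(y)$ satisfies*
$$|u|\sim A_0\,y^{1/2-b/a},\qquad \arg u\sim\sqrt2\,y/a,\qquad A_0>0 .$$
2. *If $b=a/2$, then $H$ has a finite limit $H_\infty$ along every solution in $U$. The function $H_\infty$ is a continuous first integral on $U$, with range $[-1/2,\infty)$.*
3. *If $b<a/2$, then $U_\pm=\Gamma_\pm$. Every solution in $U\setminus(\Gamma_+\cup\Gamma_-\cup\mathcal N)$ satisfies*
$$H\sim B_0\,e^{4(a-2b)t/3},\qquad B_0>0 .$$

The proof reduces (1) to a perturbed Duffing oscillator with damping of order $1/s$ in a fast time $s$. Scalar equations with such damping were studied by Miles [9] and by Cabot, Engler and Gadat [10]. The idea of counting passages near the saddle in Step 3 comes from [10].

*Proof.* **Step 1: change of variables.** Take a solution in $U$. By Lemma 2, $r\sim Ce^{at}$ with $C>0$. Put $q=y\sqrt z/r$ and $v=x\sqrt z$. Then

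$$
z=q^2+v^2/r^2,\qquad H=v^2+z^2/2-z,
$$

and

$$
\dot q=-rv-bq+\frac vr(1+3z-4q^2),\qquad \dot v=rq(z-1)+(a-b)v,\qquad \dot r=ar+4qv.\tag{8}
$$

Set $m=qv/r$ and $\psi=v^2(1+z-4q^2)/r^2$. From (8),

$$
\dot m=z(z-1)-v^2-2bm+2\psi.\tag{9}
$$

Hence $K=H+2bm$ satisfies

$$
\dot K=2(a-2b)v^2-4b^2m+4b\psi.\tag{10}
$$

With $J=H+2$, one has $v^2\le J$ and $q^2\le z\le c\sqrt J$. Therefore

$$
|m|+|\psi|\le\epsilon(t)J,\qquad \epsilon(t)=c\big(r^{-1}+\sqrt J\,r^{-2}\big).\tag{11}
$$

By Lemma 2, $\epsilon(t)$ decays exponentially.

**Step 2: the limit of $H$.** By (11), $(K+2)/J\to1$. By (10), the derivative of $\ln(K+2)$ equals $2(a-2b)v^2/(K+2)$ plus an integrable function. The first term has a fixed sign, and $\ln(K+2)$ is eventually bounded below. So $H\to H_\infty\in[-1/2,\infty]$, and $H_\infty$ is finite if $b\ge a/2$. Furthermore,

$$
\int^\infty v^2\,dt<\infty\qquad\text{if }H_\infty<\infty\text{ and }b\ne a/2.\tag{12}
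$$

Suppose that $H_\infty=\infty$, so that $\nu=4(a-2b)/3>0$. By (5) and (9), the function $K_1=H+\frac23\sigma m$ satisfies $\dot K_1=\nu H+\nu z/2+O(\epsilon J)$. Thus

$$
(\ln K_1)^{\cdot}=\nu+O(H^{-1/2})+O(\epsilon).
$$

This first shows that $H$ grows exponentially. The error terms are then integrable, and $H\sim B_0e^{\nu t}$.

**Step 3: finite limits when $b\ne a/2$.** Suppose that $H_\infty<\infty$. Introduce the time $s=\int r\,dt$, so that $r\sim as$, and put $n=q^2+v^2$. System (8) becomes

$$
\frac{dq}{ds}=-v+O(\sqrt n/s),\qquad \frac{dv}{ds}=q^3-q+O(\sqrt n/s).\tag{13}
$$

The limiting Duffing system has the energy $v^2+q^4/2-q^2=H+o(1)$. Its equilibria are $(\pm1,0)$, at level $-1/2$, and $(0,0)$, at level $0$. No other solution of it has $v=0$ on an interval. Compactness and continuous dependence therefore give

$$
\int_s^{s+1}v^2\,d\tau\ge c\tag{14}
$$

whenever $s$ is large and $(q,v)(s)$ is at least a fixed distance from these three points.

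By (12), $\int^\infty v^2\,ds/s<\infty$. Hence $H_\infty\in\{-1/2,0\}$. If $H_\infty=-1/2$, then $z\to1$ and $x\to0$, so the solution belongs to $U_+\cup U_-$.

Now let $H_\infty=0$. The function $K_2=K-2b^2q^2/r^2$ tends to zero, satisfies $|K_2|\le cn$, and has derivative $\dot K_2=2(a-2b)v^2+O(r^{-2})$. Integration gives

$$
n(s)\ge c\int_s^\infty\frac{v^2}{\tau}\,d\tau-\frac{c'}{s^2}.\tag{15}
$$

For $\mu=-2qv$, system (13) gives

$$
d\mu/ds\ge n\ge|\mu|\qquad\text{when }n\le1/4\text{ and }s\text{ is large}.\tag{16}
$$

Assume that $\mathcal S=\{s:n(s)\ge1/4\}$ is unbounded, and take a large $s_*\in\mathcal S$. Since $H\to0$, estimate (14) applies at $s_*$. Then (15) gives $n\ge c/s_*$ on $[s_*/2,s_*]$.

On any subinterval of $[s_*/2,s_*]$ disjoint from $\mathcal S$, one therefore has $d\mu/ds\ge\max(|\mu|,c/s_*)$ and $|\mu|\le1/4$. Such a subinterval has length $O(\ln s_*)$. In particular, a gap of $\mathcal S$ ending at $s_*$ has length $O(\ln s_*)$.

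It follows that $\mathcal S$ contains points $s_j$ with $1\le s_{j+1}-s_j\le c\ln s_j$. Then $s_j=O(j\ln j)$ and $\sum1/s_j=\infty$. By (14), this contradicts $\int^\infty v^2\,ds/s<\infty$.

So (16) holds for all large $s$. Since $\mu$ is bounded, it satisfies $-ce^{-s}\le\mu\le0$, and hence $\int_s^\infty n\,d\tau\le ce^{-s}$. As $|dn/ds|\le cn$, this yields $z\le n\le ce^{-s}$. Since $s\sim Ce^{at}/a$, the solution lies in $\mathcal N$.

**Step 4: motion near the line.** Near the line, for large $y>0$, now use $s=y/a$ as the independent variable. With $\varepsilon=1/s$,

$$
\frac{d(x,z)}{ds}=\frac{f_0+\varepsilon\,(x,\,-2bz/a)}{1+\varepsilon x(3z+1-x^2)/a^2},\qquad f_0=(z-1+x^2,\,-2xz).
$$

The field $f_0$ is divergence-free and preserves $H$. In the coordinate $w$, its linear part is multiplication by $i\sqrt2$. Lemma 4 gives $\Gamma_+$ with the stated expansion, and the symmetry gives $\Gamma_-$.

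For another trajectory in $U_+$, the difference $u$ never vanishes, tends to zero, and satisfies

$$
du/ds=f_0(u)+f_1(u)/s+O(|u|/s^2).
$$

Here $f_0$ is written in the coordinate $w$, and $f_1$ is analytic with $f_1(0)=0$. Because $f_0(0)=0$ and $\operatorname{div}f_0\equiv0$, the trace of $Df_1(0)$ is $1-2b/a$.

Let $I(u)=|u|^2+O(|u|^3)$ be the value of $H+1/2$ at $w=u$, and let $\theta=\arg u$. Then

$$
\frac{d\theta}{ds}=\sqrt2+O(|u|+s^{-1}),\qquad
\frac{d\ln I}{ds}=\frac{1-2b/a+\phi(\theta)}{s}+O\Big(\frac{|u|}{s}+\frac1{s^2}\Big),
$$

where $\phi$ is a trigonometric polynomial with zero mean. If $\phi_1$ is a periodic primitive of $\phi/\sqrt2$, then

$$
\frac{d}{ds}\Big(\ln I-\frac{\phi_1(\theta)}s\Big)=\frac{1-2b/a}{s}+O\Big(\frac{|u|}{s}+\frac1{s^2}\Big).
$$

For $b<a/2$ this contradicts $u\to0$, which completes part 3. For $b>a/2$ it shows that $u$ decays like a power of $s$. The error is then integrable, and $I\sim cs^{1-2b/a}$. This proves part 1, except for openness, which follows from Proposition 6 below.

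**Step 5: the case $b=a/2$.** Fix $H_1>0$. A point with $H(0)\le H_1$ and large $E(0)$ lies in $\mathcal T$. As long as $H\le H_1+1$, both $|K-H|$ and $|\dot K|$ are at most $cE^{-1/2}$, with $c$ depending only on $a$ and $H_1$. Since $E(t)\ge E(0)e^{at}$, it follows that

$$
|H(t)-H(0)|\le cE(0)^{-1/2}\qquad\text{for all }t\ge0 .
$$

Applied from a late time onward, this estimate shows that $H_\infty$ is continuous on $U$. Apply it also on the segments $x=0$, $y=y_0$, $1\le z\le z_1$, with $z_1$ and then $y_0$ large. By the intermediate value theorem, $H_\infty$ takes every value above $-1/2$. The value $-1/2$ is attained on $\Gamma_\pm$. ∎

These results describe the "tornados". Suppose that $H_\infty>0$. If $H_\infty$ is finite, (13) shows that $(q,v)$ rotates indefinitely around the origin. If it is infinite, use the variables $(q/H^{1/4},v/H^{1/2})$ and the time $\int rH^{1/4}dt$. System (8) then tends to the oscillator $q'=-v$, $v'=q^3$, with the same conclusion.

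Since $(x,y)$ is a positive multiple of $(v,rq)$, the trajectory winds around the $z$-axis. At $x=0$ it reaches the height $1+\sqrt{1+2H}$, on both sides of the axis. At $y=0$ its height is at most $(H+1/2)/r^2$, which tends to zero. This is a double vortex whose base radius grows like $e^{at}$.

The parameters $(0.1,0.05)$ used in [2] lie exactly on the critical line $b=a/2$, where the height of the vortex converges. However, the stable cycles reported there cannot be attractors of (1), because almost every solution escapes by Theorem 1.

### 2.3. "Virtual" saddles

At a "virtual" saddle, a computed trajectory that has been moving in the $y$-direction starts to spiral outwards. The following explicit bound excludes this for exact solutions far along the line. Recall that $H+1/2=|w|^2+O(|w|^3)$.

**Proposition 6.** *Let $b>a/2$. Suppose that $\varrho^2=E(0)-8\ge\max\{16b/a,\ 12b/(2b-a)\}$, with $\varrho>0$, and put*

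$$
\Delta=\frac{4b}{\varrho}+\frac{8b^4}{a(2b-a)\varrho^2}.
$$

*If $H(0)+\Delta<0$, then $H(t)\le H(0)+\Delta$ for all $t\ge0$. The solution lies in $U_+$ or $U_-$ according to the sign of $y(0)$.*

*Proof.* As long as $H<0$, one has $q^2\le z<2$, $v^2<1/2$ and $x^2<1$. Hence $r^2>E-8$. By (4), $E$ increases and $\dot E\ge ar^2$. Thus $r>\varrho$ and

$$
\int\frac{dt}{r^2}\le\int\frac{dE}{a(E-8)^2}\le\frac1{a\varrho^2}.
$$

Since $4b\psi\le12bv^2/r^2\le(2b-a)v^2$, equation (10) gives

$$
\dot K\le-(2b-a)v^2+\frac{4\sqrt2\,b^2|v|}{r}\le\frac{8b^4}{(2b-a)r^2}.
$$

Together with $|K-H|\le2b/\varrho$, this gives $H\le H(0)+\Delta<0$. So the estimates hold for all time.

The solution enters $\mathcal T$. It is not in $\mathcal N$, where $H\to0$. By Step 3 it lies in $U_+\cup U_-$. Finally, $y$ never vanishes, because $x^2<1$ and $r^2>8$. ∎

Every solution in $U_\pm$ eventually satisfies these hypotheses strictly, so $U_\pm$ are open. For the values $a=0.1$, $b=1.8$ of [2,3], one has $\Delta<0.1$ as soon as $|y|\ge100$.

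A fixed-step method, in contrast, does create repulsion.

**Proposition 7.** *Apply to (1) a consistent explicit Runge-Kutta method with step $h$ and stability polynomial $\Phi$. Uniformly for $hy_n$ in a compact set and for small $h$ and $|w_n|$,*

$$
w_{n+1}=\Phi(i\sqrt2\,hy_n)\,w_n+O(|w_n|^2+h),\qquad y_{n+1}=y_n+ahy_n+O(h).
$$

*Proof.* Runge-Kutta methods commute with affine changes of variables and with rescaling of time. With $\xi=hy$ and time $t/h$, the method takes a unit step for

$$
x'=\xi(z-1+x^2)+hax,\qquad \xi'=ha\xi+h^2x(3z+1-x^2),\qquad z'=-2\xi xz-2hbz .
$$

This step is polynomial in $(x,\xi,z,h)$. For $h=0$ it preserves $\xi$, fixes $w=0$, and has linear part $\Phi(i\sqrt2\,\xi)w$. Taylor's formula gives the first assertion. Consistency gives $\xi_{n+1}=\xi_n+ha\xi_n+O(h^2)$, which is the second. ∎

For the classical RK4 method,

$$
|\Phi(i\sqrt2\,\xi)|^2=1+\xi^6(\xi^2-4)/36 .
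$$

So the line changes from attracting to repelling at $|y|\sim2/h$. For fixed $hy>2$, a deviation larger than a suitable multiple of $h$ grows to a fixed size in $O(\ln(1/h))$ steps. Meanwhile $y$ advances by only $O(\ln(1/h))$. This produces an apparent repelling saddle-focus whose position is set by the step size.

Since $\Phi$ is a nonconstant polynomial, every such method becomes repelling for large $h|y|$. The proposition covers the RK4 scheme used in [3], but not the multistep LIL scheme used in [2,3].

The self-excitation claimed in [2] is real. For $b>a/2$, Theorems 1 and 5 and the symmetry show that $U_+$ and $U_-$ each fill exactly half the volume of every small half-ball centered at $X_0^*$.

## 3. Hidden attractors of the RF system

As in [2], an attractor is a compact invariant set that attracts all, or almost all, points of an open neighborhood of itself.

**Definition 8** [11]. An attractor is *hidden* if every equilibrium has a neighborhood disjoint from its basin. Otherwise it is *self-excited*.

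In general, hidden attractors can exist without any equilibrium nearby. In the RF system, all nontrivial bounded dynamics disappears together with the nonzero equilibria. Let $z^*$ denote the height of $X_{3,4}^*$.

**Theorem 9.** *Every solution in $\Omega$ off the $z$-axis belongs to $U$ if and only if $4ab>3a^2+4$. If $a\le b\le(3a^2+4)/(4a)$, every bounded solution in $\Omega$ satisfies*

$$
\limsup_{T\to\infty}\frac1T\int_0^Tz\,dt\le z^*,
$$

*and $X_{3,4}^*$ attain this bound.*

The proof uses identities between time averages, a method known from the Lorenz system (see [12] and its references).

*Proof.* Take a bounded solution off the axis. Choose a sequence $T_j\to\infty$ along which the time averages $\langle\cdot\rangle$ of all polynomials converge. Averages of time derivatives vanish.

By Theorem 1, the solution stays away from the origin. Hence (4) gives $\langle z\rangle=a\langle E\rangle/(4\sigma)>0$. Put

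$$
\chi=\langle x^2z\rangle/\langle z\rangle,\qquad \zeta=\langle z^2\rangle/\langle z\rangle .
$$

Averaging $\dot z$ and $\dot H$ gives

$$
\langle xyz\rangle=-b\langle z\rangle,\qquad \zeta=1-(b-a)\chi/b.\tag{17}
$$

Let $D=\dot E/2=ar^2-4bz$, so that $aE=D+4\sigma z$. Since $ED$ is a time derivative,

$$
0=a\langle ED\rangle=\langle D^2\rangle+4\sigma\langle zD\rangle .
$$

Thus $\langle zD\rangle\le0$, which means $\langle y^2z\rangle\le(4b\zeta/a-\chi)\langle z\rangle$. The Cauchy-Schwarz inequality $\langle xyz\rangle^2\le\langle x^2z\rangle\langle y^2z\rangle$ now gives

$$
b^2\le\chi(4b\zeta/a-\chi).
$$

In particular, $\chi>0$. Substituting (17) yields

$$
a(b/\chi)^2-4(b/\chi)+4b-3a\le0 .
$$

So (2) has real roots, that is, $4ab\le3a^2+4$. Moreover, $b/\chi$ is at most the larger root $k$. For $b\ge a$, this gives $\langle z\rangle\le\zeta\le1-(b-a)/k=z^*$. Every sequence of times tending to infinity has a subsequence of the kind chosen, so the bound on the upper limit follows. On the axis, the bound is trivial.

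If $4ab>3a^2+4$, every solution off the axis is therefore unbounded. Since then $b>3a/4$, it lies in $U$ by Theorem 1. If $4ab\le3a^2+4$, the equilibria $X_{3,4}^*$ lie off the axis and outside $U$. ∎

Together with Theorem 1, this confines all attractors in $\Omega$ to the parameter region $a\le b\le(3a^2+4)/(4a)$. In particular, there are none for $a>2$.

The next result proves the connection between $X_{3,4}^*$ and infinity that was observed in [2]. It uses a global Chetaev-type function.

**Theorem 10.** *Let $a<b<(3a^2+4)/(4a)$, and assume that $a\le2/5$ or $b\ge5a/2$. Then $X_{3,4}^*$ are hyperbolic saddles with one-dimensional unstable manifolds, and one unstable separatrix of each lies in $U$.*

For $a=0.1$ this covers $0.1<b<10.075$, including both hidden-attractor values of [2].

*Proof.* Let $k=(2+R)/a$, $\ell=b-a$ and $p=k^2-1$. By (3),

$$
p-2k\ell=(k^2+1)R/2>0,\qquad k-\sigma=a(k^2-7)/4.\tag{18}
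$$

Let $e,\eta,d$ be the deviations of $E,H,z$ from their values at $X_3^*$. Equations (1), (3), (4), (5) and the identity

$$
z(y+kx)^2=(E-4z)z+p(H+z-z^2/2)+2kxyz
$$

give the exact relations

$$
\begin{aligned}
\dot e&=2ae-8\sigma d,\\
\dot\eta&=-2\ell\eta-2(\sigma z^*-a)d-\sigma d^2,\\
k\dot d&=z^*e+p\eta-2akd+ed-(4+p/2)d^2-z(y+kx)^2 .
\end{aligned}\tag{19}
$$

Define

$$
\Psi(\lambda)=k(\lambda+2a)-\frac{8\sigma z^*}{2a-\lambda}+\frac{2p(\sigma z^*-a)}{\lambda+2\ell},\qquad
Q(\lambda)=4+\frac p2+\frac{\sigma p}{\lambda+2\ell}-\frac{16\sigma}{4a-\lambda}.
$$

By (3) and (18),

$$
\Psi(0)=z^*Q(0)=b(p-2k\ell)/\ell>0 .
$$

Since $\Psi\to-\infty$ as $\lambda\uparrow2a$, it has a zero $\lambda\in(0,2a)$. Fix this zero, and set

$$
W=-kd+\frac{z^*e}{2a-\lambda}-\frac{p\eta}{\lambda+2\ell}+\frac{e^2}{16\sigma}.
$$

By (19), the linear terms in $\dot W-\lambda W$ cancel, leaving

$$
\dot W-\lambda W=z(y+kx)^2+\frac{4a-\lambda}{16\sigma}\Big(e-\frac{16\sigma d}{4a-\lambda}\Big)^2+Q(\lambda)d^2.\tag{20}
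$$

It remains to check the sign of $Q(\lambda)$. If $b<5a/2$, then $a\le2/5$ and $k\ge5$. Using $\lambda<2a$ gives

$$
Q(\lambda)\ge k^2+3-8\sigma/a\ge0 .
$$

If $b\ge5a/2$, then (2) and $ak\ge2$ give $k^2\ge4b/a-3\ge7$. Subtracting the values of $z^*Q$ and $\Psi$ at zero, and using (18), one obtains

$$
\frac{kz^*Q(\lambda)}{\lambda}=-k^2+\frac{8\sigma kz^*}{(2a-\lambda)(4a-\lambda)}+\frac{ap(k^2-7)}{8(\lambda+2\ell)}.
$$

The middle term is at least $\sigma(k^2+1)/(4a)$, and the last term is nonnegative. For $b\ge3a$, the right-hand side is thus positive. For $5a/2\le b\le3a$, one has $\lambda+2\ell\le6a$, and the right-hand side is at least

$$
-k^2+\frac78(k^2+1)+\frac{(k^2-1)(k^2-7)}{48}=\frac{(k^2-7)^2}{48}\ge0 .
$$

Hence $Q(\lambda)\ge0$ in all cases, and $\dot W\ge\lambda W$ on $\Omega$. Every solution with $W(0)>0$ is unbounded, and so lies in $U$ by Theorem 1.

Since $xyz\ne0$ at $X_3^*$, the functions $e,\eta,d$ are local coordinates there. The linear part of (19) has the characteristic polynomial $(\tau-2a)(\tau+2\ell)\Psi(\tau)/k$, which is negative at $\tau=0$. One eigenvalue is $\lambda$. The other two have positive product and sum $-2\ell-\lambda<0$, so their real parts are negative.

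By (20), the nonzero vector $\nabla W(X_3^*)$ is a left eigenvector for the simple eigenvalue $\lambda$. The unstable manifold is therefore transverse to $\{W=0\}$, and one of its branches enters $\{W>0\}$. The statement for $X_4^*$ follows by symmetry. ∎

**Corollary 11.** *For all $a,b>0$, some neighborhood of $X_0^*$ is disjoint from the basins of all attractors in $\Omega$.*

*Suppose in addition that the hypotheses of Theorem 10 hold and that $X_{1,2}^*$ are asymptotically stable. If the second unstable separatrix of $X_3^*$ is unbounded or tends to $X_1^*$ or $X_2^*$, then every attractor in $\Omega$ containing neither $X_1^*$ nor $X_2^*$ is hidden.*

*Proof.* An attractor cannot contain $X_0^*$, since every neighborhood of this point contains an open set of escaping solutions. It cannot contain any other point of the plane $z=0$, since those points escape. So it lies at a positive distance from $\{z\le0\}$.

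A solution starting near $X_0^*$ stays in $\{z\le0\}$, or tends to $X_0^*$ along the axis, or escapes. This proves the first assertion.

Under the additional hypotheses, the open set $\{W>0\}$ shows in the same way that no attractor contains $X_{3,4}^*$. Both unstable separatrices of each saddle lie in the open union of $U$ and the basins of $X_{1,2}^*$. By the Hartman-Grobman theorem, a solution starting near a saddle either converges to it or enters that union. Hence the basin of the attractor avoids a neighborhood of each of the five equilibria. ∎

Trajectories leading from a vicinity of $X_0^*$ to $X_{1,2}^*$ were reported in [2,5]. Theorem 1 shows that there are none once the vicinity is small enough.

## 4. Conclusion

The escape of solutions of the RF system is governed by three sharp thresholds:

- For $b>a/2$, almost every escaping solution converges to the line $x=0$, $z=1$. For $b<a/2$, almost every solution forms a growing double vortex.
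- For $b>3a/4$, every solution is ultimately bounded or escapes at the maximal rate.
- For $4ab>3a^2+4$, every solution off the $z$-axis escapes.

The outward spiral of the "virtual" saddles does not occur far along the line for exact solutions with $b>a/2$, and the "tornado" cycles are not attractors of the differential equation.

Three points are not settled here. The attractors computed at $b=0.2715$ and $b=0.2876$ are not proved to exist or to be chaotic. The fate of the second separatrix in Corollary 11 is not determined. It is also not excluded that, for some parameters, the escaping separatrix lies in the null set $\mathcal N$.
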